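# Inconsistency of Variational Inference in the Multivariate Poisson Lognormal Family, and Efficient Estimation from Sparse Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poisson lognormal (PLN) model and its zero-inflated version (ZIPLN) are usually fitted by maximizing a variational lower bound. Simulations have suggested that the resulting estimator is asymptotically unbiased. We prove that it is not. For every true parameter, it is inconsistent at all mean sequencing depths outside a discrete set, where for ZIPLN we take the depths to be lognormal. The failure is severe on sparse tables. On every dataset, each stationary point of the standard bound satisfies $|\widehat\Omega_{jk}|\le(\bar Y_j\bar Y_k)^{1/2}$ for $j\neq k$, where $\Omega$ is the latent precision matrix and $\bar Y_j$ is a mean count. A second ceiling, on partial correlations, depends on the counts only through the proportion that are positive. To leading order, the fitted network records marginal association instead of conditional dependence. We then show that the full likelihood is not needed in this regime. If counts escape zero-inflation with probability of order $\varepsilon$, an estimator based on pairs of features attains the minimax entrywise rate $\sqrt{\log p/(n\varepsilon^2)}$. Its asymptotic variance is within a factor $1+O(\varepsilon)$ of the Cramér–Rao bound of the full model, uniformly in the dimension $p$ when the latent spectrum is bounded.

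## 1 Introduction

Microbiome and single-cell studies produce tables of counts with hundreds or thousands of features, in which most entries are zero. A main aim of their analysis is to learn which features depend on one another. The PLN model (Aitchison and Ho 1989) encodes this dependence in the covariance matrix of a latent Gaussian vector. Batardière et al. (2024a) add a zero-inflation layer and apply the resulting ZIPLN model to tables with 90% of zeros.

The likelihood of either model is a $p$-dimensional integral. The usual software therefore maximizes an evidence lower bound (ELBO) built on a variational law that factorizes over features (Chiquet et al. 2019, 2021). Whether this estimates the true parameter has remained open. For PLN, Batardière et al. (2024b) prove, under compactness assumptions, convergence to the maximizer of the expected ELBO. They leave its identification open and suggest from simulations that it is the truth. Batardière et al. (2024a) appeal to the same belief for ZIPLN to support their model selection criteria.

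We answer the question in the negative (Theorem 1), for PLN and for both approximations proposed for ZIPLN. We then describe what the method returns on sparse data. Its partial correlations lie below a ceiling that no sample size can lift (Theorem 2), and the graph they describe is that of marginal associations (Theorem 3). Finally, we show that sparsity makes the statistical problem easier in one respect: almost all the information about a latent covariance is carried by the two corresponding columns of the table. This gives an estimator that scales with $p$ and is nearly as precise as exact maximum likelihood can be (Theorem 5).

**Related works.** The treatment of variational estimators as M-estimators is due to Westling and McCormick (2019). Mean-field bias is known in state space models (Wang and Titterington 2004; Turner and Sahani 2011). Balke et al. (2026) document it in models of earnings and correct it by indirect inference. Hall et al. (2011) obtain consistency in a Poisson mixed model, but with a growing number of counts per latent variable, whereas PLN has only one.

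For PLN, Xiao et al. (2021) observe numerically that variational networks deteriorate as zeros become frequent. They analyze a moment estimator whose error bound is polynomial in $p$. Stoehr and Robin (2024) use composite likelihoods, which are consistent for fixed $p$. Fitting margins and then pairs is a familiar device, used by Gégout-Petit et al. (2019) for truncated Gaussian data, and our criterion resembles one used for point processes (Waagepetersen 2007). The effective sample size $n\varepsilon^2$ is familiar from Gaussian data with missing entries (Lounici 2014). Pairwise likelihoods generally lose information (Xu et al. 2016). The main new point of Theorem 5 is a dimension-free bound on that loss.

Section 2 recalls the model and its lower bounds. Section 3 studies the variational estimator and Section 4 the pairwise one. Section 5 evaluates our bounds in the settings of Batardière et al. (2024a), and Section 6 concludes. The longer proofs are in the appendix.

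## 2 Model

**Background: the ZIPLN model.** Sample $i\le n$ has covariates $x_i$, which include an intercept, and offsets $o_i\in\mathbb R^p$. With $\mu_i=B^\top x_i$,
$$
Z_i\sim\mathcal N(\mu_i,\Sigma),\quad W_{ij}\sim\mathcal B(\pi_{ij}),\quad T_{ij}\mid Z_i\sim\mathcal P(e^{o_{ij}+Z_{ij}}),\quad Y_{ij}=(1-W_{ij})T_{ij}. \tag{1}
$$
Samples are independent. Given the covariates and $Z_i$, all the $W_{ij}$ and $T_{ij}$ are independent. Only $Y$ is observed, and PLN is the case $\pi\equiv0$. The parameter $\theta$ collects $B$, $\Omega=\Sigma^{-1}$ and the parameters of $\pi$. Its true value is $\theta^\star$.

We write $\varepsilon_{ij}=1-\pi_{ij}$, $\omega_j=\Omega_{jj}$, $\tau_j=\omega_j^{-1/2}$ and $R_{jk}=\tau_j\tau_k\Omega_{jk}$. Thus $\tau_j^2$ is the variance of $Z_j$ given the other coordinates, and $-R_{jk}$ is a partial correlation. Brackets $\langle\cdot\rangle$ denote averages over samples. The mean count of feature $j$ is $\bar Y_j=\langle Y_j\rangle$ and its prevalence is $f_j=\langle\mathbf 1_{Y_j>0}\rangle$. Matrix norms are spectral unless stated otherwise.

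**Variational approximations.** Consider one sample, with counts $y$ and variational parameters $\psi=(m,s,P)$. The *standard* approximation is $\otimes_j\mathcal N(m_j,s_j^2)\otimes\mathcal B(P_j)$. The *enhanced* approximation replaces $\mathcal N(m_j,s_j^2)$ by $\mathcal N(\mu_j,\Sigma_{jj})$ on the event $W_j=1$. In both, $P_j=0$ when $y_j>0$. Put
$$u=m-\mu,\qquad Q_j=1-P_j,\qquad \lambda_j=e^{o_j+m_j+s_j^2/2},\qquad \nu_j=Q_j\lambda_j .$$
The two ELBOs are
$$
\begin{aligned}
J^{(1)}&=J_0-\tfrac12u^\top\Omega u-\tfrac12\textstyle\sum_j(\omega_js_j^2-\log s_j^2),\\
J^{(2)}&=J_0-\tfrac12\bar u^\top\Omega\bar u-\tfrac12\textstyle\sum_j(\omega_jw_j-P_j\log\Sigma_{jj}-Q_j\log s_j^2),
\end{aligned}\tag{2}
$$
where $\bar u_j=Q_ju_j$, $w_j=P_j\Sigma_{jj}+Q_js_j^2+P_jQ_ju_j^2$, and
$$J_0=\textstyle\sum_j\{y_j(o_j+m_j)-\nu_j-\log y_j!-\mathrm{KL}(P_j\|\pi_j)\}+\tfrac12\log|\Omega|+\tfrac p2 .$$
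They coincide for PLN. The first-order conditions of $\langle J^{(1)}\rangle$ in $m$, $s$, the intercepts, $\Omega$ and $P$ are
$$g_i:=\Omega u_i=Y_i-\nu_i,\qquad s_{ij}^{-2}=\omega_j+\nu_{ij},\tag{3}$$
$$\langle g\rangle=0,\qquad \Sigma=\langle uu^\top\rangle+D,\quad D=\operatorname{Diag}\langle s^2\rangle,\tag{4}$$
$$Q_{ij}=\frac{\varepsilon_{ij}e^{-\lambda_{ij}}}{\pi_{ij}+\varepsilon_{ij}e^{-\lambda_{ij}}}\quad\text{when }Y_{ij}=0.\tag{5}$$
We call any solution of (3)–(5) a *stationary fit*. All unconstrained local maximizers are stationary fits, and so are the fixed points of variational EM.

## 3 Estimation by Variational Inference

### 3.1 Inconsistency

Let the offsets be $o_i=o_i^0+(t+\kappa\xi_i)\mathbf 1_p$, with $\kappa\ge0$ and $\xi_i$ independent standard normal variables. The covariates and $o_i^0$ are i.i.d., bounded and independent of the $\xi_i$. The number $t$ is the mean log-depth, and $\kappa=0$ allows any bounded law for the offsets. For ZIPLN, $\pi_{ij}\in(0,1)$ is either one shared constant or a feature-specific logistic function of bounded covariates with an intercept.

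The variational estimator is any maximizer of $\langle\sup_\psi J\rangle$ over a set $\Theta$ that has $\theta^\star$ in its interior. We say that it *fails with margin* $r>0$ if, almost surely, for all large $n$ no maximizer lies within distance $r$ of $\theta^\star$.

**Theorem 1 (Inconsistency).** *Fix $p\ge1$ and any $\theta^\star$.*

1. *Consider PLN with $\kappa\ge0$, or ZIPLN with $\kappa>0$ and either approximation. For every $t$ outside a set with no accumulation point in $\mathbb R$, the estimator fails with some positive margin. For each fixed $t$, it fails at Lebesgue-almost every $\theta^\star$.*
2. *Consider ZIPLN with the standard approximation and $\kappa\ge0$, and suppose that $\Sigma^\star$ is not diagonal. There are $t_0$ and $r>0$ such that the estimator fails with margin $r$ for all $|t|\ge t_0$.*

The proof is in Appendix A.1. By the second part, deeper sequencing does not remove the error once there is zero-inflation.

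### 3.2 A ceiling on partial correlations

The next result makes no assumption on the data, on $n$ and $p$, or on the form of $\pi$. Unstarred symbols denote fitted values. Let $c(\tau)=(\tau+\sqrt{\tau^2+4})/2$.

**Theorem 2 (Ceiling).** *At every stationary fit:*

1. *$\Omega-\operatorname{Diag}(\omega)\preceq\operatorname{Diag}(\bar Y)$. In particular $|\Omega_{jk}|\le(\bar Y_j\bar Y_k)^{1/2}$ for $j\ne k$.*
2. *The numbers $b_j=\langle\nu_j/(\omega_j+\nu_j)\rangle\in[0,1)$ satisfy $b_j\le\min\{f_j\,c(\tau_j)^2,\ \tau_j^2\bar Y_j\}$, and for $j\neq k$,*
$$R_{jk}^2\le\frac{b_j}{1-b_j}\,\frac{b_k}{1-b_k},\qquad \sum_{l\ne j}(1-b_l)R_{jl}^2\le b_j .$$

*For the enhanced approximation, wherever $\langle J^{(2)}\rangle$ is stationary in $\Omega$:*

3. *$\sum_{l\ne j}\langle P_l\rangle R_{jl}^2\le1-\langle P_j\rangle$.*

When feature $j$ has its own inflation intercept, stationarity in that intercept gives $\langle P_j\rangle=\langle\pi_j\rangle$.

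*Proof.* By (4), $\Sigma\succeq D$, so $\Omega\preceq D^{-1}$. By (3) and (4), $\langle\nu_j\rangle=\bar Y_j$. Jensen's inequality gives $D_{jj}\ge1/(\omega_j+\bar Y_j)$, which proves the matrix inequality in part 1. The entrywise bound follows from the $2\times2$ minors.

Next, $\omega_jD_{jj}=1-b_j$. Set $A=\operatorname{Diag}(1-b_j)$ and $\Delta=R-I$. The inequality $\Omega\preceq D^{-1}$ becomes
$$\Delta\preceq\operatorname{Diag}\big(b_j/(1-b_j)\big),\tag{6}$$
which bounds $R_{jk}^2$. Multiplying the second equation of (4) by $\Omega$ on both sides gives
$$\Gamma:=\big(\tau_j\tau_k\langle g_jg_k\rangle\big)_{j,k}=R-RAR.\tag{7}$$
Hence $0\le\Gamma_{jj}=b_j-\sum_{l\neq j}(1-b_l)R_{jl}^2\le b_j$, which is the row bound.

Clearly $b_j\le\tau_j^2\langle\nu_j\rangle=\tau_j^2\bar Y_j$. On zero counts $\nu_j=-g_j$, and $\langle g_j\rangle=0$. By the Cauchy–Schwarz inequality,
$$\langle\nu_j\mathbf 1_{Y_j=0}\rangle=\langle g_j\mathbf 1_{Y_j>0}\rangle\le(f_j\,\omega_jb_j)^{1/2}.$$
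Therefore $b_j\le f_j+\tau_j^2\langle\nu_j\mathbf 1_{Y_j=0}\rangle\le f_j+\tau_j(f_jb_j)^{1/2}$. Solving this quadratic inequality gives $b_j\le f_jc(\tau_j)^2$.

For part 3, differentiate (2) in $\Omega$, using $d\Sigma=-\Sigma\,d\Omega\,\Sigma$. This gives
$$\Sigma+\Sigma F\Sigma=\langle\bar u\bar u^\top\rangle+\operatorname{Diag}\langle w\rangle,\qquad F=\operatorname{Diag}\big(\langle P_j\rangle(\omega_j-1/\Sigma_{jj})\big).$$
Hence $\Omega+F\succeq\Omega\operatorname{Diag}(\langle P_l\rangle\Sigma_{ll})\Omega$. With $d_j=\omega_j\Sigma_{jj}\ge1$, the $j$th diagonal entry yields
$$1+\langle P_j\rangle(1-1/d_j)\ge\langle P_j\rangle d_j+\textstyle\sum_{l\ne j}\langle P_l\rangle d_lR_{jl}^2 .$$
Conclude with $d_l\ge1$ and $d_j+1/d_j\ge2$. ∎

If $\Omega^\star$ violates part 1 or 2 at the population values of $\bar Y_j$ and $f_j$, no sequence of stationary fits converges to it. This happens for every non-diagonal $\Omega^\star$ once the prevalences are small enough, whatever the depth.

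*Remark 1.* Richer factors do not remove the ceiling. Let the variational law be any product over $j$ of laws of $(Z_j,W_j)$. The optimal $j$th factor, conditioned on $W_j=1$, is Gaussian with variance $\tau_j^2$. Equation (4) holds with $D$ the average variational variance, so $D_{jj}\ge\langle P_j\rangle\tau_j^2$ and $R\preceq\operatorname{Diag}(1/\langle P_j\rangle)$. If all fitted inflation probabilities equal $0.9$, as do the $\langle P_j\rangle$, no partial correlation exceeds $1/9$.

### 3.3 Marginal versus conditional dependence

One might hope that the fitted network is only a shrunken copy of the true one. We show that it estimates a different object. Consider a stationary fit such that, for all $i$ and $j$,
$$\pi_{ij}=0\qquad\text{or}\qquad\varepsilon_{ij}(2\tau_j^2+\tau_j^4)\le\pi_{ij}.\tag{8}$$
Let $g^0_{ij}$ be the residual $Y_{ij}-\nu$ obtained by solving (3) and (5) for feature $j$ *alone*, with prior $\mathcal N(\mu_{ij},\tau_j^2)$. The proof below shows that this solution is unique. Given the fitted parameters, $g_{ij}^0$ involves no count other than $Y_{ij}$.

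**Theorem 3 (The fitted network is marginal).** *Let $b=\max_jb_j$ and $\eta=\|R-I\|$. Then $\eta\le(p-1)b/(1-b)$. If (8) holds and $\eta\le1/2$, then for all $j\ne k$,*
$$\big|R_{jk}+\tau_j\tau_k\langle g^0_jg^0_k\rangle\big|\le(4b+5\eta)\,\eta .$$

*Proof.* The first claim follows from (6) and $\operatorname{Tr}\Delta=0$.

Fix a cell and drop its indices. Write $\nu=\Psi(v)$ with $v=\log\lambda$. Here $\Psi(v)=e^v$ if $y>0$ or $\pi=0$, and $\Psi$ is given by (5) otherwise. With prior mean $a$, the one-feature equations reduce to
$$v+H(\Psi(v))=o+a+\tau^2y,\qquad H(\nu)=\tau^2\nu-\frac1{2(\omega+\nu)}.\tag{9}$$
We have $\tau^2\le H'\le\tau^2+\tau^4/2$. Either $\Psi'>0$, or
$$\Psi'=Q\lambda-Q(1-Q)\lambda^2\ge-(\varepsilon/\pi)\lambda^2e^{-\lambda}\ge-\varepsilon/\pi .$$
So (8) gives $H'\Psi'\ge-1/2$. Hence (9) has a unique solution, and
$$|\partial\nu/\partial a|=|\Psi'|/(1+H'\Psi')\le1/H'\le\omega .$$
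By (3), the joint fit solves (9) with $a=\mu_j-\tau_j^2e_j$, where $e_j=\sum_{k\neq j}\Omega_{jk}u_k$. Thus $|g_j-g_j^0|\le|e_j|$ in every sample.

By (4), the vector $(u_k/\tau_k)_k$ has second moment matrix $R^{-1}-A$, of norm at most $b+2\eta$. Therefore
$$\tau_j^2\langle(g_j-g^0_j)^2\rangle\le\eta^2(b+2\eta).\tag{10}$$
Since $\Gamma_{jj}\le b$, the Cauchy–Schwarz inequality gives
$$|\Gamma_{jk}-\tau_j\tau_k\langle g_j^0g_k^0\rangle|\le2\eta\sqrt{b(b+2\eta)}+\eta^2(b+2\eta)\le(2b+4\eta)\eta .$$
Finally, (7) reads $R_{jk}+\Gamma_{jk}=(b_j+b_k)R_{jk}-(\Delta A\Delta)_{jk}$ off the diagonal. The right side is at most $(2b+\eta)\eta$ in absolute value. ∎

**Corollary 4.** *Fix $p$, $\mu^\star$ and $\Sigma^\star$, and use intercepts as the only covariates. Take stationary fits whose $\log\omega_j$ stay in a fixed bounded set. For small $\delta$ or $\varepsilon$, the following hold almost surely for $j\ne k$, with $C$ independent of $\delta$ and $\varepsilon$.*

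1. *For PLN with all offsets equal to $\log\delta$,*
$$\limsup_n\Big|\Omega_{jk}+\delta^2e^{\mu^\star_j+\mu^\star_k+(\Sigma^\star_{jj}+\Sigma^\star_{kk})/2}\big(e^{\Sigma^\star_{jk}}-1\big)\Big|\le C\delta^3 .$$
2. *For ZIPLN with $\pi^\star_j=1-\varepsilon$ and no offsets, suppose also that the fitted $\mu_j$ stay in a fixed bounded set and that (8) holds. Then $\limsup_n|\Omega_{jk}|\le C\varepsilon^2$. If $\Sigma^\star_{jk}=0$, then $\limsup_n|\Omega_{jk}|\le C\varepsilon^3$, whatever the value of $\Omega^\star_{jk}$.*

The proof is in Appendix A.2. Part 1 says that the fitted precision $\Omega_{jk}$ is, to leading order, $-\operatorname{Cov}(Y_j,Y_k)$. If the true network is a path, all pairs are marginally correlated and every fitted entry has the same order $\delta^2$. Setting the $o(\delta^2)$ entries to zero returns the complete graph.

## 4 Efficient Estimation from Pairs of Features

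In this section $\pi_{ij}=1-\varepsilon_j$ and $o_{ij}=o_i$. The pairs $(x_i,o_i)$ are i.i.d. with a fixed law of bounded support, and $\mathbb E\,x_ix_i^\top\succ0$. We drop the stars and write $\beta_j$ for the columns of $B$. For $K\ge2$ and $\varepsilon\in(0,1]$, we consider the class
$$\|\beta_j\|\le K,\qquad\Sigma_{jj}\le K,\qquad\Sigma\succeq I/K,\qquad\varepsilon/K\le\varepsilon_j\le\varepsilon.\tag{11}$$
The constants $c$ and $C$ depend only on $K$ and on the law of $(x_i,o_i)$.

Let $S$ contain one or two features, and let $q_S(y\mid x,o)$ be the mass function of $T_S$. Write $y>0$ when all coordinates of $y$ are positive. Put $F_S=\sum_{y>0}q_S(y\mid x,o)$, $\varepsilon_S=\prod_{j\in S}\varepsilon_j$, and
$$\mathcal C_S=\big\langle\mathbf 1_{Y_S>0}\log\{\varepsilon_Sq_S(Y_S\mid x,o)\}-\varepsilon_SF_S\big\rangle .$$

**Pairwise estimator.**

1. For each $j$, maximize $\mathcal C_{\{j\}}$ over $\|\beta_j\|\le2K$, $\Sigma_{jj}\in[1/(2K),2K]$ and $\varepsilon_j>0$.
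2. For each pair, plug these values into $\mathcal C_{\{j,k\}}$ and maximize over the correlation $\rho$, with $|\rho|\le1-1/(2K^2)$. Set $\widehat\Sigma_{jk}=\widehat\rho\,(\widehat\Sigma_{jj}\widehat\Sigma_{kk})^{1/2}$.

Evaluating all the criteria takes $O(np^2)$ integrals of dimension at most two. The estimator does not use $\varepsilon$.

Let $\mathcal I_{jk}$ be the Fisher information for $\Sigma_{jk}$ in one sample of the full $p$-dimensional model, when *all other parameters are known*. Let $s_\Sigma=\max_j\sum_l\Sigma_{jl}^2$, which is at most $\|\Sigma\|^2$.

**Theorem 5 (Optimality).**

1. *If $p\ge4$ and $n\varepsilon^2\ge(4\log p)^7$, then with probability at least $1-Cp^{-2}$,*
$$\max_{j,k}|\widehat\Sigma_{jk}-\Sigma_{jk}|\le C\sqrt{\frac{\log p}{n\varepsilon^2}},\qquad\max_j\|\widehat\beta_j-\beta_j\|\le C\sqrt{\frac{\log p}{n\varepsilon}} .$$
*For any estimator of $\Sigma$, there is a parameter in (11) at which the entrywise error exceeds $c\sqrt{\log p/(n\varepsilon^2)}$ with probability at least $1/2$.*
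2. *For $j\ne k$ there are variances $V_{jk}$ such that*
$$1\le V_{jk}\,\mathcal I_{jk}\le1+C\varepsilon s_\Sigma ,$$
*and $\sqrt{n/V_{jk}}\,(\widehat\Sigma_{jk}-\Sigma_{jk})\to\mathcal N(0,1)$ along every sequence in (11) with $n\varepsilon^2\to\infty$, with no restriction on $p$.*

The proof is in Appendix A.3. For fixed $p$ and $\varepsilon$, no regular estimator has asymptotic variance below $1/\mathcal I_{jk}$ (van der Vaart 1998, Chapter 8). So even exact maximum likelihood can improve on $V_{jk}$ by at most a factor $1+C\varepsilon s_\Sigma$.

*Remark 2.* Part 1 also recovers the network, through the estimator of Cai et al. (2011). Let $\|\Omega\|_1$ be the largest column $\ell_1$ norm, and let $\gamma$ be $\|\Omega\|_1$ times the first bound of part 1. Minimize $\|w\|_1$ subject to $\|\widehat\Sigma w-\mathbf e_j\|_\infty\le\gamma$. The column $\Omega\mathbf e_j$ is feasible, so $\|\Sigma w-\mathbf e_j\|_\infty\le2\gamma$ and $\|w-\Omega\mathbf e_j\|_\infty\le2\gamma\|\Omega\|_1$. Thresholding at this level returns the true graph when all nonzero entries of $\Omega$ exceed twice the threshold in absolute value.

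Pairs also suffice when zeros are caused by low depth. In that case the moment estimator used by Xiao et al. (2021) is efficient, with no condition on the spectrum.

**Proposition 6.** *Suppose that intercepts are the only covariates and that all offsets equal $\log\delta$, with $\delta\le1$. For $j\neq k$, the estimator $\log\{\langle Y_jY_k\rangle/(\bar Y_j\bar Y_k)\}$ of $\Sigma_{jk}$ is asymptotically normal, with variance at most $(1+C\delta)/\mathcal I_{jk}$. Here $C$ depends only on $\mu_j,\mu_k,\Sigma_{jj}$ and $\Sigma_{kk}$.*

*Proof.* The Gaussian density satisfies $\partial_{\Sigma_{jk}}=\partial_{z_j}\partial_{z_k}$ (Price 1958). Integrating by parts, the score for $\Sigma_{jk}$ is $\mathbb E[U_jU_k\mid Y]$, where $U_j=\partial_z\log p(Y_j\mid z)$ at $z=Z_j$. Given $Z$, the variables $U_j$ and $U_k$ are independent. Revealing $W_j$ shows that $\mathbb E[U_j^2\mid Z]\le\varepsilon_j\delta e^{Z_j}$. Hence $\mathcal I_{jk}\le\mathbb E\,Y_jY_k$.

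By the delta method, the estimator is asymptotically normal around $\Sigma_{jk}$, with variance at most
$$\frac{\mathbb E\,Y_j^2Y_k^2}{(\mathbb E\,Y_jY_k)^2}+\mathbb E\Big(\frac{Y_j}{\mathbb EY_j}+\frac{Y_k}{\mathbb EY_k}\Big)^2\le\frac{1+C\delta}{\mathbb E\,Y_jY_k}+\frac C{\delta\min(\varepsilon_j,\varepsilon_k)} .$$
Conclude with $\mathbb E\,Y_jY_k\le C\delta^2\varepsilon_j\varepsilon_k$. ∎

## 5 Application to Published Settings

**Simulation design.** Batardière et al. (2024a) simulate $\Sigma^\star_{jk}=\alpha^{|j-k|}$ with $\alpha\in[0.7,0.9]$ and inflation probabilities up to $0.9$. Their covariates span the constant, so Theorem 2 applies. Take $\alpha=0.8$ and $\pi=0.9$. Away from the two ends, neighbouring features have partial correlation $\alpha/(1+\alpha^2)\approx0.49$, and $\tau_j\approx0.47$. The limiting prevalences are at most $0.1$. A stationary fit with the correct $\tau_j$ then has $b_j<0.16$, so its partial correlations cannot exceed about $0.19$.

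**Cow microbiome data.** The same paper reports a mean prevalence of $0.097$, and $\operatorname{Tr}\widehat\Sigma=216.8$ for $259$ taxa, an average variance of $0.84$. Recall that $\tau_j^2\le\Sigma_{jj}$. Two taxa whose prevalences and fitted variances do not exceed these averages cannot receive a partial correlation above $0.31$, however closely they interact.

## 6 Conclusion and perspectives

### Conclusion

Variational estimators in the PLN family are inconsistent. On sparse tables they flatten the latent network, and what remains of it reflects marginal association. Sandwich intervals built around them are centred, in the limit, at the wrong value. In the same regime, pairs of features give a rate-optimal and nearly efficient estimator of the latent covariance.

### Perspectives

Theorem 1 allows isolated exceptional depths, and we do not know whether any exist. For ZIPLN with bounded offsets, it covers only low and high depths, although Theorem 2 applies at all depths. We have not treated penalized or low-rank bounds, nor the variants in which $P$ is a prescribed function of $\theta$. Theorem 5 assumes one inflation probability per feature, and its efficiency bound is informative when $\varepsilon s_\Sigma$ is small. Efficient and scalable estimation at intermediate sparsity remains open.

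## Appendix A Technical proofs

### A.1 Inconsistency (Theorem 1)

Let $\ell=t+\kappa\xi$ be the log-depth of a sample, and let $\mathcal U\subset\Theta$ be a small closed ball around $\theta^\star$. Constants do not depend on $y$, $\ell$ or $\theta\in\mathcal U$.

**Step 1: bounds on the variational parameters.** The function $J^{(1)}$ is coercive in $(m,\log s)$, so it has a maximizer in $\psi$, which satisfies (3) and (5). Then $s_j^2\le\tau_j^2$ and $0\le\nu_j\le Ce^{\ell+u_j}$, so $-\nu_ju_j\le Ce^\ell|u_j|$. From $u^\top\Omega u=u^\top(y-\nu)$ we get
$$\|u\|\le C(\|y\|+e^\ell).\tag{12}$$

For $J^{(2)}$, the sum $\bar u^\top\Omega\bar u+\sum_j\omega_jw_j$ is the variational mean of $(Z-\mu)^\top\Omega(Z-\mu)$. It is therefore at least $c\sum_jQ_j(u_j^2+s_j^2)$. Also $y_ju_j=Q_jy_ju_j$. So any $\psi$ that does at least as well as $(u,s,P)=(0,1,0)$ satisfies
$$\textstyle\sum_jQ_j(u_j^2+s_j^2)\le C(1+\|y\|^2+e^\ell).$$
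The supremum is attained. Indeed, along a subsequence of a maximizing sequence, either $Q_j$ stays away from zero and $(m_j,\log s_j)$ is bounded, or $Q_j\to0$ and setting $Q_j=0$ loses nothing in the limit.

In both cases, fix a Borel choice $\psi(\theta)$ of maximizer, as a function of the counts, covariates and offsets. By the above, for $\theta\in\mathcal U$ the map $J(\cdot,\psi(\theta))$ has first and second derivatives on $\mathcal U$ bounded by $C(1+\|y\|^2+e^{2\ell})$. This envelope is integrable.

**Step 2: reduction to a derivative.** Let $L(\theta)=J(\theta,\psi(\theta))$. Suppose that $\theta^\star$ is not a local maximizer of $\mathbb EL$, and choose $\theta'\in\mathcal U$ with $\mathbb EL(\theta')-\mathbb EL(\theta^\star)=2a>0$. By the strong law and the envelope, almost surely for large $n$,
$$\langle L(\theta')-L(\theta^\star)\rangle\ge a,\qquad\langle L(\theta)-L(\theta^\star)\rangle\le C'\|\theta-\theta^\star\|\quad\text{for all }\theta\in\mathcal U,$$
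with $C'$ deterministic. The estimator thus fails with margin $a/(2C')$.

Let $\partial$ denote the derivative of $J(\cdot,\psi(\theta^\star))$ at $\theta^\star$ along a smooth curve, and put
$$\gamma(\ell)=\mathbb E[\partial J\mid\ell],\qquad G(t)=\mathbb E\,\gamma(t+\kappa\xi).$$
We have $L\ge J(\cdot,\psi(\theta^\star))$, with equality at $\theta^\star$. A step $h$ along the curve therefore increases $\mathbb EL$ by at least $hG(t)-O(h^2)$. So the estimator fails whenever $G(t)\ne0$. We now drop the stars.

**Step 3: for a suitable curve, $\gamma(\ell)\neq0$ for all sufficiently negative $\ell$.**

*(a) $J^{(1)}$, with $\Sigma_{jk}\ne0$ for some $j\ne k$.* Vary $\Omega_{jk}=\Omega_{kj}$. Then $\partial J=\Sigma_{jk}-u_ju_k$. By (12), $\gamma(\ell)\to\Sigma_{jk}$ as $\ell\to-\infty$.

*(b) $J^{(1)}$, with $\Sigma$ diagonal.* The features separate. Take one of them, with variance $\sigma^2$. Increase $\sigma^2$ by $h$ and decrease its intercept by $h/2$. By (3),
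$$2\,\partial J=g^2-g+\omega^2s^2-\omega=y(y-1)-2y\nu+\nu^2+\frac{\sigma^2\nu^2}{1+\sigma^2\nu}.$$
Condition on the covariates and offsets, and let $\alpha=e^{o+\mu+\sigma^2/2}$. This tends to zero uniformly as $\ell\to-\infty$. Since
$$\lambda=\alpha\exp\{\sigma^2(y-\nu)-(\sigma^2-s^2)/2\},$$
we have $\nu\le\min(\alpha e^{\sigma^2y},\,y+\alpha)$. Moreover $\nu\sim\varepsilon\alpha$ when $y=0$, and $\nu\sim\alpha e^{\sigma^2}$ when $y=1$.

Now $\mathbb EY(Y-1)=\varepsilon\alpha^2e^{\sigma^2}$ and $\mathbb P(Y=1)\sim\varepsilon\alpha$. The terms in $\nu$ contribute $O(\alpha^3)$ on $\{Y\ge2\}$. Indeed they are $O(\alpha)$ when $y=2$, an event of probability $O(\alpha^2)$, and at most $Cy(y-1)(y-2)$ when $y\ge3$. The conditional mean of $2\,\partial J$ is therefore
$$-\varepsilon\alpha^2\{e^{\sigma^2}-\varepsilon(1+\sigma^2)\}+o(\alpha^2).$$
It is negative for small $\alpha$, because $\varepsilon\le1$ and $e^{\sigma^2}>1+\sigma^2$.

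*(c) $J^{(2)}$ for ZIPLN, with $\Sigma$ diagonal.* Add $h$ to all the logits of $\pi$, so that $\partial J=\sum_j(P_j-\pi_j)$. The features again separate. Let $\phi=\mathbb P(T_j=0)$ given the covariates and offsets, and let $F$ be the best Gaussian ELBO for $\log\phi$. Then $F<\log\phi$, because $Z_j$ given $T_j=0$ is not Gaussian. When $y_j=0$, the optimum is $P_j=\pi_j/(\pi_j+\varepsilon_je^F)$. So the conditional mean of $P_j$ is
$$\pi_j\,\frac{\pi_j+\varepsilon_j\phi}{\pi_j+\varepsilon_je^F}>\pi_j ,$$
and $\gamma>0$ everywhere.

*(d) $J^{(2)}$ for ZIPLN, with $\Sigma$ not diagonal.* Use the curve of (c). Let $d_j=\omega_j\Sigma_{jj}$ and $k_j=(d_j-1-\log d_j)/2\ge0$. At least one $k_j$ is positive. When $y=0$, (2) gives
$$J^{(2)}\le\tfrac12\log|R|-\textstyle\sum_j\{\mathrm{KL}(P_j\|\pi_j)+k_jP_j\}.$$
At $u=0$ and $s=\tau$, the two sides differ by $O(e^\ell)$. As $\ell\to-\infty$, the optimal $P_j$ must therefore tend to the maximizer of the right side,
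$$P_j^\circ=\pi_je^{-k_j}/(\varepsilon_j+\pi_je^{-k_j}).$$
Since $\mathbb P(Y\ne0\mid\ell)\to0$ and $|\partial J|\le p$, we get $\gamma(\ell)\to\mathbb E\sum_j(P_j^\circ-\pi_j)<0$.

**Step 4: $G$ is real-analytic and not identically zero.** Let $\kappa>0$. Since $|\gamma(\ell)|\le C(1+e^{2\ell})$, the function
$$G(t)=\frac{e^{-t^2/2\kappa^2}}{\kappa\sqrt{2\pi}}\int\gamma(\ell)\,e^{-\ell^2/2\kappa^2}\,e^{t\ell/\kappa^2}\,d\ell$$
is entire. If it vanished identically, uniqueness of Laplace transforms would give $\gamma=0$ almost everywhere, contradicting Step 3.

For PLN with $\kappa=0$ we have $G=\gamma$, and it remains to show that $\gamma$ is analytic. Here $J$ is strictly concave in $(m,s)$. By (3), $v=\log\lambda$ is the unique real solution of
$$\Phi(v):=v+\Sigma e^v-\chi(v)=o+\mu+\Sigma y,\qquad\chi_j(v)=\frac1{2(\omega_j+e^{v_j})}.$$
Let $\Lambda=\operatorname{Diag}(\lambda)$ and $N=I-\chi'(v)$. The matrix $N$ is diagonal, with $I\preceq N\preceq CI$, and $\Phi'(v)=N+\Sigma\Lambda$. The matrices
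$$\Phi'(v)^{-1}=N^{-1}(\Omega+\Lambda N^{-1})^{-1}\Omega,\qquad\Phi'(v)^{-1}\Sigma\Lambda=I-\Phi'(v)^{-1}N$$
are bounded uniformly in $v$.

Add a complex number $\zeta$ to the offsets. The equation for the new solution $v+w$ is
$$w=\Phi'(v)^{-1}\big[\zeta\mathbf 1-\Sigma\Lambda(e^w-1-w)+\chi(v+w)-\chi(v)-\chi'(v)w\big].$$
Each $\chi_j$ is holomorphic and bounded on $|\operatorname{Im}v_j|<\pi/2$. The nonlinear terms on the right are thus $O(\|w\|^2)$, with derivative $O(\|w\|)$, uniformly in $v$. By the contraction principle there is a holomorphic solution with $\|w(\zeta)\|\le1$ on a disc whose radius does not depend on the sample. By (12), the expressions for $\partial J$ in (a) and (b) then extend holomorphically to this disc, with a bound $C(1+\|y\|^2+e^{2\ell})$.

Finally, write the probability of $y$ as an integral of Poisson weights against the density of $\mathcal N(o+\mu+\zeta\mathbf 1,\Sigma)$. This density is entire in $\zeta$, and on the disc it is dominated by a multiple of a wider Gaussian density. So the expectation defining $\gamma$ converges uniformly on the disc, and $\gamma$ is analytic.

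In all cases the zeros of $G$ have no accumulation point, which proves the first claim of part 1. For the second, note that the set of $\theta^\star$ that locally maximize their own $\mathbb EL$ is a countable union of closed sets. Adding a constant to all the intercepts of $B$ amounts to adding it to $t$. So this set meets every line in that direction in a countable set, and it is null by Fubini's theorem.

**Step 5: part 2.** On zero counts, (5) gives $|g_j|=\nu_j\le\varepsilon_j/(e\pi_j)\le C$. Put $z_j=\log y_j-o_j-\mu_j$ on positive counts, and $z_j=0$ otherwise. On positive counts, $g_j=y_j-\lambda_j$ has the sign opposite to that of $\log(\lambda_j/y_j)=u_j+s_j^2/2-z_j$. Hence $g_ju_j\le|g_j|(|z_j|+C)$. Summing over all $j$ and using $g=\Omega u$ gives
$$\|u\|\le C(1+\|z\|).$$

If $T\sim\mathcal P(a)$, then $\mathbb E[\mathbf 1_{T>0}\log^4(T/a)]\le C$ for all $a>0$. To see this, use $\log^4(T/a)\le CT/a$ when $T\ge a$, and $\mathbb P(T<a/2)\le e^{-a/8}$. Thus $\mathbb E[\sup_{\mathcal U}\|u\|^4\mid\ell]$ is bounded in $\ell$, and the constants of Step 2 can be taken independent of $t$. It suffices to show that $\gamma$ has a nonzero limit at each end, with one curve for each. At $-\infty$ this is case (a).

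At $+\infty$, move $\Omega$ in the direction $\Omega-\operatorname{Diag}(\omega)$, so that
$$2\,\partial J=\operatorname{Tr}\{(\Omega-\operatorname{Diag}(\omega))(\Sigma-uu^\top)\}.$$
Let $M=\{j:W_j=1\}$ and let $\ell\to\infty$. All the following limits are in probability, and $g=\Omega u$ is bounded in probability.

- For $j\notin M$, we have $y_j\to\infty$ and $z_j\to Z_j-\mu_j$. So $\lambda_j/y_j\to1$, $s_j\to0$ and $u_j\to Z_j-\mu_j$.
- For $j\in M$, we have $\lambda_j\to\infty$, so $(\Omega u)_j=-\nu_j\to0$ by (5).

Hence $u$ tends to the conditional mean of $Z-\mu$ given the coordinates outside $M$. Given $M$, this limit has second moment matrix $\Sigma-(\Omega_{MM})^{-1}$, the inverse being padded with zeros. By uniform integrability,
$$2\gamma(\ell)\to\mathbb E\textstyle\sum_{j\in M}\big\{1-\omega_j[(\Omega_{MM})^{-1}]_{jj}\big\}.$$
Every term is nonpositive. The sum is negative when $M=\{1,\dots,p\}$, an event of positive probability. ∎

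### A.2 Sparse limits (Corollary 4)

Write $\delta$ for the small parameter in both parts, and take $n$ large. Theorems 2 and 3 give $b,\eta=O(\delta)$. By (10) and $\langle g_j\rangle=0$, we have $\langle g_j^0\rangle=O(\delta^{3/2})$. Let $c_{jk}$ be the empirical covariance of $g_j^0$ and $g^0_k$. Theorem 3 yields
$$|\Omega_{jk}+c_{jk}|\le C\delta\eta+C\delta^3 .$$
Since $\eta\le p\max_{j\ne k}|R_{jk}|$, it follows that $\Omega_{jk}=-c_{jk}+O(\delta^3)$ as soon as all off-diagonal $c_{jk}$ are $O(\delta^2)$. Below, $\nu_j(y)$ is the solution of (9) with $a=\mu_j$, so that $g_j^0=Y_j-\nu_j(Y_j)$.

*Part 1.* Increasing $y$ by one in (9) amounts to increasing $a$ by $\tau^2$. Hence $0\le\nu_j(y)-\nu_j(0)\le y$ and $\nu_j(1)\le e^{\tau_j^2}\nu_j(0)$. Also $\nu_j(0)\le\bar Y_j-\langle g_j^0\rangle=O(\delta)$. Therefore
$$0\le\nu_j(y)-\nu_j(0)\le\min\{y,\ C\delta y+y(y-1)\}.$$
The factorial moments of $Y$ of order $r$ are $O(\delta^r)$. By the strong law, $c_{jk}=\operatorname{Cov}(Y_j,Y_k)+O(\delta^3)$ for large $n$, which is the claim.

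*Part 2.* By (9), $0\le\nu_j(y)\le y+e^{\mu_j+\tau_j^2/2}$. So $g_j^0$ differs from its value at $y=0$ by at most $CY_j$, and
$$|c_{jk}|\le C\sum_{y,y'\ge1}yy'\,\big|\mathbb P_n(Y_j=y,Y_k=y')-\mathbb P_n(Y_j=y)\,\mathbb P_n(Y_k=y')\big|,$$
where $\mathbb P_n$ is the empirical law. The right side is at most $C(\langle Y_jY_k\rangle+\bar Y_j\bar Y_k)=O(\varepsilon^2)$. If $\Sigma_{jk}^\star=0$, then $Y_j$ and $Y_k$ are independent, and it tends to zero by Scheffé's lemma. ∎

### A.3 The pairwise estimator (Theorem 5)

Fix $S$, and put $N=n\varepsilon^{|S|}$ and $a_j=\varepsilon_j/\varepsilon$. Let $\vartheta$ collect $(\beta_j,\Sigma_{jj},a_j)_{j\in S}$ and, for a pair, $\rho$. It ranges over the search region, with $a_j$ in a large compact subinterval of $(0,\infty)$. By (11), the true value $\vartheta_0$ lies in a compact subset of the interior. Set $h_\vartheta=q_S\prod_{j\in S}a_j$ and
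$$M_\vartheta=\varepsilon^{-|S|}\mathbf 1_{Y_S>0}\log h_\vartheta(Y_S)-\textstyle\sum_{y>0}h_\vartheta(y).$$
Maximizing $\mathcal C_S$ is the same as maximizing $\langle M_\vartheta\rangle$.

**Step 1: the population criterion.** We have
$$\mathbb EM_\vartheta=\mathbb E\textstyle\sum_{y>0}(h_{\vartheta_0}\log h_\vartheta-h_\vartheta),$$
which involves neither $\varepsilon$ nor $p$. It is maximal exactly when $h_\vartheta=h_{\vartheta_0}$. Its Hessian at $\vartheta_0$ is $-\mathbb E\sum_{y>0}\nabla h\nabla h^\top/h$.

For one feature, the $r$th factorial moment of $h_\vartheta$ has logarithm
$$\log a_j+r(o+x^\top\beta_j)+r^2\Sigma_{jj}/2 .$$
The values $r=1,2,3$ determine $(\log a_j,x^\top\beta_j,\Sigma_{jj})$ through an invertible linear map. For a pair with fixed margins, $\log\sum_{y>0} y_jy_kh_\vartheta(y)$ equals $\Sigma_{jk}$ plus a constant. In both stages, then, the maximizer is unique and the Hessian in the free parameters is nonsingular. By compactness, the separation of the maximum and the curvature are uniform over (11).

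**Step 2: concentration.** Let $L=1+\log(1+\|y\|)$, with $y>0$. Integrating over $o+z_j\in[\log y_j,\log y_j+1/y_j]$ gives $q_S(y)\ge e^{-CL^2}$. Hence
$$\mathbb P(\|Z_S\|>z\mid T_S=y)\le\min(1,Ce^{CL^2-cz^2}),$$
and $\mathbb E[\|Z_S\|^r\mid T_S=y]\le C_rL^r$. Each ratio $\partial^\alpha q_S/q_S$ is the conditional mean of a polynomial in $Z_S$ of degree at most $2|\alpha|$. So $M_\vartheta$ and its derivatives up to order three are bounded by
$$\Xi=C\big(1+\varepsilon^{-|S|}\mathbf 1_{Y_S>0}L^6\big).$$
The variable $\log(1+T_j)$ is sub-Gaussian, since $\mathbb E(1+T_j)^r\le e^{Cr^2}$ for $r\ge1$. The event $Y_S>0$ requires $W_S=0$. Therefore $\mathbb E(\varepsilon^{|S|}\Xi)^r\le\varepsilon^{|S|}(Cr)^{3r}$.

For independent centred variables and $r\ge2$, Rosenthal's inequality (Pinelis 1994, Theorem 4.1) states that
$$\|\textstyle\sum_i\xi_i\|_r\le C\big\{\sqrt r\,(\sum_i\mathbb E\xi_i^2)^{1/2}+r(\sum_i\mathbb E|\xi_i|^r)^{1/r}\big\}.$$
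For any $X$ with $|X|\le\Xi$, it gives
$$\|\langle X\rangle-\mathbb EX\|_r\le C\big(\sqrt{r/N}+r^4N^{1/r-1}\big)\le C\sqrt{r/N}\qquad\text{if }r\ge4,\ N\ge r^7.$$
By Markov's inequality, the deviation is at most $C\sqrt{r/N}$ outside an event of probability $e^{-r}$.

**Step 3: rates and expansion.** Apply Step 2 to $\Xi$, to $M_\vartheta$ on a fixed fine net, to the gradient and Hessian at $\vartheta_0$, and to $\varepsilon^{-1}\mathbf 1_{Y_j>0}$. Do so for $S$ and for its one-element subsets. The exceptional event has probability at most $Ce^{-r}$.

Outside it, and for $N$ above a constant, the unconstrained maximizer in $a_j$, which is $f_j/(\varepsilon\langle F_{\{j\}}\rangle)$, lies in the chosen interval. Also $\langle M_\vartheta\rangle$ is uniformly close to its mean, by the net and the bound on $\langle\Xi\rangle$. By Step 1, the first-stage estimates lie in a small neighbourhood of the truth, and then so does $\widehat\rho$. Taylor expansion of the first-order conditions shows that the errors are $O(\sqrt{r/N})$, and that they equal their linear approximations up to $O(r/N)$. For bounded $N$ the error bounds are trivial. Taking $r=4\log p$ and a union bound proves the upper bounds of part 1.

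Now let $S=\{j,k\}$ and $\partial=\partial/\partial\Sigma_{jk}$. Put $\iota=\mathbb E\sum_{y>0}(\partial q_S)^2/q_S$, which lies in $[c,C]$. The expansion reads
$$\widehat\Sigma_{jk}-\Sigma_{jk}=\langle\varphi_0+\varphi_1\rangle+O(r/N),\qquad\varphi_0=\frac{\mathbf 1_{Y_S>0}\,\partial\log q_S-\varepsilon_S\,\partial F_S}{\varepsilon_S\,\iota}.$$
Here $\varphi_1$ is a linear combination, with bounded coefficients, of the first-stage scores of $j$ and $k$. Both terms are centred. We have $\mathbb E\varphi_0^2\le1/(\varepsilon_S\iota)$. The envelopes give $\mathbb E\varphi_1^2+\mathbb E|\varphi_0\varphi_1|\le C/\varepsilon$. So
$$V_{jk}:=\mathbb E(\varphi_0+\varphi_1)^2\le\frac{1+C\varepsilon}{\varepsilon_S\,\iota}.\tag{13}$$

The covariance of $\varphi_0$ with the full score for $\Sigma_{jk}$ is $1$. That of $\varphi_1$ is $0$, because one-feature laws do not involve $\Sigma_{jk}$. Hence $V_{jk}\mathcal I_{jk}\ge1$.

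Revealing $W$ and the non-inflated coordinates of $Z$ gives a Gaussian experiment that involves $\Sigma_{jk}$ only when $W_S=0$. Thus $\mathcal I_{jk}\le2K^2\varepsilon^2$, and $V_{jk}\ge c/\varepsilon^2$. As $\mathbb E|\varphi_0+\varphi_1|^3\le C\varepsilon^{-4}$, Lyapunov's condition holds when $n\varepsilon^2\to\infty$. Letting $r\to\infty$ slowly proves asymptotic normality.

**Step 4: the information in the full model.** For $\varepsilon>1/2$, the bounds just obtained give $V_{jk}\mathcal I_{jk}\le C$, which suffices. Assume $\varepsilon\le1/2$.

First consider a two-feature model whose latent vector has any mean $\mu'\in\mathbb R^2$ and a covariance $\Sigma'$ with eigenvalues in $[1/K,2K]$. Let
$$\iota(\mu',\Sigma')=\textstyle\sum_{y>0}(\partial q_S)^2/q_S .$$
Only the event $W_S=0$ contributes to the derivative of $\mathbb P(Y_S=y)$, so this derivative is $\varepsilon_S\,\partial q_S(y)$. For $y>0$, we have $\mathbb P(Y_S=y)=\varepsilon_Sq_S(y)$. If $y$ has a zero coordinate, attributing its zeros to inflation gives $\mathbb P(Y_S=y)\ge\varepsilon_Sq_S(y)/(2\varepsilon)$. The sum $\sum_y(\partial q_S)^2/q_S$ is at most the Gaussian information, which is bounded. The information in this model is therefore at most
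$$\varepsilon_S\{\iota(\mu',\Sigma')+C\varepsilon\}.\tag{14}$$

The derivatives of order at most two of $\iota(\cdot,\cdot)$ are bounded, uniformly in $\mu'$. Indeed, each derivative of $(\partial q_S)^2/q_S$ is a sum of terms equal to $q_S$ times a product of conditional means of polynomials in $Z_S-\mu'$. The inequalities of Hölder and Jensen bound their sums over $y$ by Gaussian moments.

Return to the full model. Reveal the set $O=\{l\notin S:W_l=0\}$ and the vector $Z_O$, which can only increase the information. The law of $(O,Z_O)$ does not involve $\Sigma_{jk}$, and given these variables the counts outside $S$ carry no information. The conditional law of $Z_S$ is $\mathcal N(\mu_S+\zeta,\ \Sigma_{SS}-H)$, where
$$H=\Sigma_{SO}\Sigma_{OO}^{-1}\Sigma_{OS},\qquad\zeta\mid O\sim\mathcal N(0,H).$$
Neither $H$ nor $\zeta$ involves $\Sigma_{jk}$, and $\Sigma_{SS}-H$ has eigenvalues in $[1/K,2K]$. Each feature belongs to $O$ with probability at most $\varepsilon$, so
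$$\mathbb E\operatorname{Tr}H\le K\,\mathbb E\textstyle\sum_{l\in O}(\Sigma_{jl}^2+\Sigma_{kl}^2)\le2K\varepsilon s_\Sigma .$$
Since $\zeta$ is centred, Taylor's formula gives
$$\mathbb E\,\iota(\mu_S+\zeta,\Sigma_{SS}-H)\le\iota+C\,\mathbb E\operatorname{Tr}H .$$
With (14) and $s_\Sigma\ge K^{-2}$, we obtain $\mathcal I_{jk}\le\varepsilon_S\,\iota\,(1+C\varepsilon s_\Sigma)$. Multiplying by (13) proves part 2.

**Step 5: the minimax lower bound.** Take $B=0$ and $\varepsilon_j=\varepsilon$. Consider the $p(p-1)/2$ matrices
$$I+\alpha(\mathbf e_j\mathbf e_k^\top+\mathbf e_k\mathbf e_j^\top),\qquad\alpha=c\sqrt{\log p/(n\varepsilon^2)}\le1/2 .$$
They satisfy (11) and are at entrywise distance $\alpha$ from one another. Reveal $W$ and the non-inflated coordinates of $Z$. The Kullback–Leibler divergence of each resulting law from the law with $\Sigma=I$ is at most
$$-\tfrac12n\varepsilon^2\log(1-\alpha^2)\le c^2\log p .$$
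For small $c$, Fano's inequality shows that any estimator errs by at least $\alpha/2$, with probability at least $1/2$, under one of these matrices. ∎
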